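\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sM}{\mathsf M}
\newcommand{\bc}{\mathbf c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\br}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Generic spectral gaps of Riemannian $G$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

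\begin{abstract}
We prove a quantitative form of generic irreducibility for the Laplacian on compact $G$--manifolds. For every action of a compact Lie group of cohomogeneity at least two, the distinct eigenvalues of almost every invariant metric are separated by $c\exp(-\lambda^b)$. Moreover, the eigenspaces are irreducible as soon as this happens for one invariant metric. Both statements also hold in cohomogeneity one if the principal orbit has a $G$--simple metric, so they cover all the products $B\times G/K$ studied by Marrocos and Gomes. The bound is optimal up to the value of $b$: for connected non-Abelian $G$, an open set of invariant metrics on $B\times G$ has gaps as small as $\exp(-c\sqrt\lambda)$.
\end{abstract}
\maketitle

\section{Introduction}

Uhlenbeck~\cite{U} proved that a generic metric on a closed manifold of dimension at least two has simple Laplace spectrum. When a compact Lie group $G$ acts by isometries, every eigenspace is a real representation of $G$, and the most one can ask is that all of them be irreducible. The metric is then called \emph{$G$--simple}. The genericity of this property was raised by Zelditch~\cite{Z}, and by Guillemin and Yau, see~\cite{MS}.

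Several cases are known. Zelditch treated finite covers under a bound on the degrees of the representations, and Morozov and Shelukhin~\cite{MS} recently settled all finite group actions. Schueth~\cite{S} found $G$--simple left invariant metrics on certain groups, among them $SU(2)$, while Petrecca and R\"oser~\cite{PR} showed that irreducible symmetric spaces of higher rank have none. Cianci, Judge, Lin and Sutton~\cite{CJLS} treated free torus actions, and Brito and Marrocos~\cite{BM} studied principal bundles with totally geodesic fibers. Our starting point is the main result of Marrocos and Gomes~\cite[Theorem~4.1 and Corollary~4.1]{MG}: if $G/K$ has a $G$--simple metric, then $G$--simple metrics are residual on $B\times G/K$.

These theorems show that certain differences of eigenvalues do not vanish, but they give no lower bound for them. This suggests the following question:

\emph{How close can two eigenvalues of a typical invariant metric be?}

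We answer it for all actions of cohomogeneity at least two, and for a class of cohomogeneity one actions that contains those of~\cite{MG}. There is an exponent $b$, depending only on the action, such that for almost every invariant $C^k$ metric $g$, $2\le k\le\infty$, any two distinct eigenvalues $\lambda<\lambda'$ satisfy
\begin{equation}\label{intro}
\lambda'-\lambda\ge c_g\exp\big(-(\lambda')^{b}\big),
\end{equation}
and the multiplicities are only those forced by the action, cf. Theorem~\ref{main}. If one invariant metric is $G$--simple, then almost every one is $G$--simple and satisfies \eqref{intro}, cf. Corollaries~\ref{cor1} and \ref{cor2}.

One might hope for a polynomial bound. For non-Abelian groups of positive dimension this is false, already on $B\times SU(2)$. On an open set of invariant metrics, tunneling produces gaps smaller than $C\exp(-c\sqrt\lambda)$, see Theorem~\ref{tunnel}. Thus \eqref{intro} has the right form, although we do not determine the best $b$.

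The proof constructs, for each energy, one metric with controlled gaps, and then carries the control to almost every metric. The second step, Theorem~\ref{propagate}, is a quantitative version of the analytic interpolation used in \cite{CJLS,MG}. Cartan-type estimates were applied earlier to level spacing, for random Schr\"odinger operators, by Dietlein and Elgart~\cite{DE}. The first step uses metrics layered at many scales. It gives a quantitative substitute for the Petri condition, which Morozov and Shelukhin adapted from work of Wendl and of Doan and Walpuski. Its ingredients are the generation of directions by Lie brackets, as in control theory, and the Landau--Kolmogorov convexity argument.

\section{Spectrum of Invariant Metrics}

This section sets up the notation and collects the facts needed later. Throughout, $M$ is a closed connected manifold of dimension $n\ge2$ with a smooth action of a compact Lie group $G$. The principal orbit is $G/K$, and $d=\dim M/G\ge1$. Functions and representations are real unless we say otherwise.

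Embed $G$ in some $SU(N_0)$, give $\mathfrak g$ the inner product $-\tr(XX')$, and put $\fm=\mathfrak k^\perp$. We regard functions on $G/K$ as right $K$--invariant functions on $G$, and elements of $\mathfrak g$ as left invariant vector fields. Each $a\in S^2(\fm)^K$ defines a symmetric operator $W_a=-\sum a^{ij}X_iX_j$ on $G/K$. If $a$ is positive, it is dual to an invariant metric $g_a$ with Laplacian $-W_a$. The Casimir operator is $W_*=W_{\mathrm{id}}$.

Let $M'$ be the union of the principal orbits and the orbit type strata of codimension one. It is open and connected. Its complement is a finite union of submanifolds of codimension at least two, so $C_c^\infty(M')$ is dense in $H^1(M)$. Along a stratum of codimension one, the isotropy group acts on the slice by a reflection. By the slice theorem, the points of $M'$ at which the kernel of the slice representation equals $K$ therefore form a submanifold. Let $P$ be one of its components, and let $\Gamma\subset N(K)/K$ be the open subgroup that preserves $P$. Its identity component $\Gamma_0$ has Lie algebra $\fm^K$.

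We have $M'=G/K\times_\Gamma P$. Hence a function $u$ corresponds to a $\Gamma$--equivariant map
\[
\hat u:P\to L^2(G/K),\qquad \hat u(x)(\gamma K)=u(\gamma x),
\]
where $\Gamma$ acts by right translations and $G/K$ has total mass one. The average $\overline{u^2}$ of $u^2$ over the orbit of $x$ is $|\hat u(x)|^2$. The space $T_xP$ is the $K$--fixed part of $T_xM$, and its orthogonal complement is tangent to the orbit. So every invariant metric $g$ determines a measure $\nu_g$ on $P$ and tensors $a(x)\in S^2(\fm)^K$ with
\begin{equation}\label{forms}
\int_M u^2dv_g=\int_P|\hat u|^2d\nu_g,\qquad
\int_M|du|^2dv_g=\int_P\big(|d\hat u|^2+\langle W_{a(x)}\hat u,\hat u\rangle\big)d\nu_g.
\end{equation}

Let $\cG$ be the group of orthogonal transformations of $L^2(G/K)$ that commute with $\Gamma$ and with all $W_a$. It contains the image of $G$. It is compact, because it preserves the finite dimensional eigenspaces of $W_*$. By \eqref{forms}, the rule $\hat u\mapsto\sigma\hat u$ defines an action of $\cG$ on $H^1(M)$ that commutes with every invariant Laplacian. (For related hidden symmetries on homogeneous spaces, see~\cite{OM}.) Without qualification, the words \emph{submodule} and \emph{irreducible} will refer to $\cG$.

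\begin{lemma}\label{same}
Suppose that $M$ has a $G$--simple metric, or that $G/K$ has one, or that $K$ is trivial. Then every irreducible submodule of $L^2(M)$ is $G$--irreducible.
\end{lemma}
\begin{proof}
In the first case, the eigenspaces of the given metric decompose $L^2(M)$ into $G$--irreducible submodules, and every irreducible submodule is isomorphic to one of them. In the other cases, evaluation at a suitable point embeds an irreducible submodule in $L^2(G/K)$, so it suffices to decompose $L^2(G/K)$ in the same way. In the second case we use the eigenspaces of the given metric. In the third, $P=M'$ and $\Gamma=G$. The projections onto $G$--irreducible subspaces are then right convolutions, so they commute with $\cG$.
\end{proof}

Fix a tube $\R^d\times G/K\subset M$ with $\R^d\times\{eK\}\subset P$. Fix a smooth invariant metric $g_*$ equal to $dx^2+g_{\mathrm{id}}$ over $[-3,3]^d$, and set $Q=[0,1]^d$. Tensors are measured in the supremum of the operator norm of $g_*$. Let $\cM(R)$ be the set of continuous invariant metrics with $R^{-1}g_*\le g\le Rg_*$.

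The letter $\Lambda$ denotes a large parameter. The constants $C,c>0$ depend only on the action, on $g_*$ and on $R$. A positive number depending on $\Lambda$ is \emph{moderate} if both it and its inverse are at most $\exp(\Lambda^C)$. A product of at most $\Lambda^C$ numbers that obey a common bound of this kind is again moderate.

For a closed interval $I$, let $E_g(I)$ be the sum of the eigenspaces of $-\Delta_g$ with eigenvalue in $I$. Put $\gap_g(\Lambda)=0$ if some eigenvalue in $[0,\Lambda]$ has a reducible eigenspace. Otherwise, let $\gap_g(\Lambda)$ be the minimum of $1$ and the distances between distinct eigenvalues in $[0,\Lambda]$. Thus, for $\delta\le1$, we have $\gap_g(\Lambda)<\delta$ exactly when $E_g(I)$ is reducible for some $I\subset[0,\Lambda]$ with $|I|<\delta$. The function $\gap_g(\Lambda)$ is nonincreasing in $\Lambda$. By continuity of spectral projections, it is lower semicontinuous in $g$.

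We use three known estimates. First, for $g\in\cM(R)$, the min--max principle and the heat kernel bound give
\[
cj^{2/n}\le\lambda_j\le Cj^{2/n}\quad(j\ge2),\qquad \|u\|_\infty\le C\Lambda^{n/4}\|u\|_2\quad(u\in E_g([0,\Lambda])),
\]
where $0=\lambda_1<\lambda_2\le\cdots$ are the eigenvalues with multiplicity. In particular, a short interval $I$ with $E_g(I)$ reducible stays away from $0$. Second, by the spectral inequality of \cite{JL,LR},
\begin{equation}\label{spectral}
\|u\|_{L^2(M)}\le e^{C\sqrt\Lambda}\|u\|_{L^2(Q\times G/K)}\qquad(u\in E_{g_*}([0,\Lambda])).
\end{equation}
Third, fix $r>0$ and a compact set $P_1\subset P$. There is a compact set $P_2\subset P$ with the following property. Let $F$ be a smooth map from $P$ to a Euclidean space of any dimension, and let $0<\epsilon\le1$. Suppose that $|F|\le1$ and $|\Delta F|\le C(\Lambda|F|+|dF|)+\epsilon$ on $P_2$, and that $|F|\le\epsilon$ on a ball of radius $r$ centered in $P_1$. Then
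\begin{equation}\label{small}
\|F\|_{L^2(P_1)}\le e^{C\Lambda}\epsilon^{c}.
\end{equation}
This is the usual propagation of smallness along a chain of balls. It follows from the Carleman estimate for the Laplacian~\cite{LR}, summed over the components of $F$.

\begin{lemma}\label{stable}
Let $g,g'\in\cM(R)$ and $I\subset[0,\Lambda]$, with $|g-g'|\le\epsilon$ and $|I|\le\epsilon$. Let $\Pi$ be the spectral projection of $g$ for the $\beta$--neighborhood of $I$, where $0<\beta\le1$. Then $\Pi$ is equivariant, and $\|u-\Pi u\|_{H^1}\le C\Lambda^2\epsilon/\beta$ for all unit vectors $u\in E_{g'}(I)$.
\end{lemma}
\begin{proof}
Take $\lambda\in I$. Comparing the quadratic forms gives $\|(\Delta_g+\lambda)u\|_{H^{-1}}\le C\Lambda\epsilon$. Moreover, $(1+\mu)/|\mu-\lambda|\le C\Lambda/\beta$ whenever $\mu\ge0$ and $|\mu-\lambda|\ge\beta$.
\end{proof}

Let $Y\subset L^2(G/K)$ be the sum of the eigenspaces of $W_*$ with eigenvalue at most $C_0\Lambda$, so that $\dim Y\le\Lambda^C$. The Killing fields of the action have bounded length. We can therefore fix $C_0$ so that $\hat u$ takes values in $Y$ whenever $g\in\cM(2)$ and $u\in E_g([0,\Lambda+2])$.

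We need two spaces of operators on $Y$, each spanned by \emph{words} that are built from the identity one step at a time. For the algebra $\cA$, a step is right multiplication by some $W_a$ or some $X\in\fm^K$. For the space $\cJ$, a step is $A\mapsto AW_a+W_aA$. In both cases we require $|a|,|X|\le1$.

\begin{lemma}\label{words}
Every element of $\cA$ or $\cJ$ of norm at most one is a linear combination of words of length at most $(\dim Y)^2$, in which the sum of the absolute values of the coefficients has a moderate bound.
\end{lemma}
\begin{proof}
We first conjugate in $GL_{N_0}(\C)$ so that the Zariski closures $K_\C\subset G_\C$ are defined over a number field $\mathbb F$. To see that this is possible, encode the pair by the parts of bounded degree of its two ideals. This gives a point in a product of Grassmannians. Let $\mathcal O$ be its orbit under conjugation. An automorphism of $\C$ takes $\mathcal O$ to the orbit of another pair of reductive groups. There are only countably many conjugacy classes of such pairs, since a compact Lie group has countably many conjugacy classes of closed subgroups~\cite{Pa}. So $\overline{\mathcal O}$ has countably many conjugates, and hence is defined over $\overline{\mathbb Q}$. Its algebraic points are Zariski dense, and one of them lies in $\mathcal O$.

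The eigenvalues of $W_*$ are rational, so $Y_\C$ is a subspace of $\C[G_\C]$ defined over $\mathbb F$. Its elements are restrictions of polynomials of degree at most $\Lambda^C$ in the matrix entries. Indeed, the dominant weights form a finitely generated monoid, and the components of $G$ are separated by polynomials.

Choose bases of $S^2(\fm_\C)^K$ and $\fm_\C^K$ over $\mathbb F$. Scale them so that their operators act on polynomials by matrices of algebraic integers. Since the span of the words of a given maximal length grows until it stabilizes, the complexification of $\cA$ or $\cJ$ has a basis $A_1,\dots,A_r$ of words of length at most $(\dim Y)^2$ in these generators. This space is stable under adjoints, so $\det(\tr A_iA_j)\ne0$.

Each $\tr A_iA_j$ lies in $\mathbb F$. It is a sum of eigenvalues of a matrix of algebraic integers, of size at most $\Lambda^C$, all of whose conjugates have moderately bounded norm. Hence the determinant is a nonzero algebraic integer of $\mathbb F$ with moderately bounded conjugates. Its field norm is at least one in absolute value, so its absolute value is moderate. Cramer's rule now bounds the coefficients of $A$ in the basis $A_i$, in terms of the numbers $\tr AA_j$. Finally, expand the complex generators in real ones and take real parts.
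\end{proof}

\section{Genericity of Separated Eigenvalues}

We now prove two measure estimates. The first turns a first order splitting into a gap. Write $\cR_g(u)$ for the Rayleigh quotient, and $\cR_g'(u;h)$ for the derivative of $\cR_{g+th}(u)$ at $t=0$.

\begin{lemma}\label{kink}
Let $g\in\cM(2)$, let $h$ be an invariant tensor with $|h|\le1$, and put $g_t=g+th$. Consider the set of $|t|\le1/8$ for which there are $I\subset[0,\Lambda]$ with $|I|\le\delta$, and nonzero $u,v\in E_{g_t}(I)$, such that
\[
\cR'_{g_t}(u;h)-\cR'_{g_t}(v;h)\ge\kappa.
\]
This set has measure at most $C\Lambda^{n+1}\delta/\kappa^2$.
\end{lemma}
\begin{proof}
We may assume that $\kappa\le C\Lambda$, since otherwise the set is empty. We may also assume that $s:=3\delta/\kappa\le1/8$, since otherwise the bound is trivial.

Fix $j\le C\Lambda^{n/2}$. For a $j$--dimensional space $V\subset H^1(M)$, let $F_V(t)$ be the trace on $V$ of the Dirichlet form of $g_t$ relative to its $L^2$ product. By Ky Fan's principle,
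\[
\lambda_1(g_t)+\dots+\lambda_j(g_t)=\min_VF_V(t)\qquad(|t|\le1/4).
\]
It is enough to use spaces $V$ on which $\cR_{g_*}\le C\Lambda$. For these, $|F_V'|,|F_V''|\le D:=C\Lambda^{n/2+1}$. So the functions $f_V=F_V-Dt^2/2$ and their minimum $f$ are concave and $2D$--Lipschitz.

Let $t$ belong to the set, and suppose that $\lambda_j(g_t)$ is the first eigenvalue in $I$. Let $V_u$ and $V_v$ be spanned by the first $j-1$ eigenfunctions together with $u$ and $v$, respectively. Then $f_{V_u}(t),f_{V_v}(t)\le f(t)+\delta$ and $f_{V_u}'(t)-f_{V_v}'(t)\ge\kappa$. By concavity,
\[
f(t-s)+f(t+s)\le f_{V_u}(t-s)+f_{V_v}(t+s)\le2f(t)+2\delta-\kappa s=2f(t)-\delta.
\]
The function $2f(t)-f(t-s)-f(t+s)$ is nonnegative. Its integral over $|t|\le1/8$ is at most $s^2$ times the variation of $f'$, hence at most $4Ds^2$. So the points $t$ under consideration have measure at most $4Ds^2/\delta$. Summing over $j$ gives the lemma.
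\end{proof}

The second estimate carries gaps from one metric along a whole segment.

\begin{theorem}\label{propagate}
Let $p$ be a positive integer. Suppose that $g_0,g_1\in\cM(R)$ and $\gap_{g_1}(\Lambda^3)\ge\exp(-\Lambda^p)$. Put $g_t=(1-t)g_0+tg_1$. Then
\[
\big|\{t\in[0,1]:\gap_{g_t}(\Lambda)<\exp(-\Lambda^{2p+3n+1})\}\big|\le C\exp(-\Lambda^{p+1}/C),
\]
where $C$ may also depend on $p$.
\end{theorem}
\begin{proof}
Put $L=\Lambda^{2p+3n+1}$, $q=p+1+2n$ and $\beta=L(2\Lambda)^{2q}$. The Dirichlet form $\fa_t$ and the $L^2$ form $\fb_t$ extend holomorphically to a thin convex neighborhood $\Omega\subset\C$ of $[0,1]$. We view them as symmetric $\cG$--invariant bilinear forms on $H^1(M,\C)$. Define compact operators $T_t$ by
\[
(\fa_t+\fb_t)(T_tu,v)=\fb_t(u,v).
\]
For real $t$, the eigenvalues of $T_t$ are the numbers $1/(1+\lambda)$. The values $\fa_t(u,\bar u)$ and $\fb_t(u,\bar u)$ have small argument when $\Omega$ is thin. So we can fix $\Omega$, depending only on $R$, $n$ and $q$, such that all eigenvalues lie in the sector $|\arg s|<\pi/(8q)$. The singular values of $T_t$ are $O(j^{-2/n})$. By Weyl's inequality, the sum of $|s|^{q/2}$ over the eigenvalues is at most $C$.

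On each generalized eigenspace of $T_t$, the form $\fa_t+\fb_t$ is nondegenerate. A complex representation with a nondegenerate invariant symmetric form is the complexification of a real one. We list each eigenvalue once for every irreducible summand of this real representation, and call the list $s_1(t),s_2(t),\dots$. Let $D$ act as $1/\dim V$ on the isotypic component of each real irreducible representation $V$. Then $\sum s_i^j=\tr(DT_t^j)$ is holomorphic for $j\ge q$. Inserting a Riesz projection gives a local version of this identity for all $j\ge0$. Hence the $s_i$ outside a circle that misses the spectrum are, locally in $t$, the roots of a monic polynomial with holomorphic coefficients.

Define
\[
\Psi(t)=\sum_{i\ne j}\max\Big\{\log\Big|\frac{s_i-s_j}{s_i+s_j}\Big|,\ -\beta\re(s_is_j)^q\Big\}.
\]
By the choice of the sector, every term is nonpositive. We claim that $\Psi$ is subharmonic. It is the sum of the harmonic function $-\beta\re\sum_{i\ne j}(s_is_j)^q$ and of $\sum_{i\ne j}\psi(s_i,s_j)$, where
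\[
\psi(s,s')=\max\Big\{\log\Big|\frac{s-s'}{s+s'}\Big|+\beta\re(ss')^q,\ 0\Big\}.
\]
The function $\psi$ is continuous and plurisubharmonic, and $\psi\le\beta|ss'|^q$. Replace it by $\max\{\psi-\epsilon,0\}$. Then only eigenvalues outside a small circle contribute. They are locally holomorphic in $t$ off a discrete set, so the modified sum, being continuous, is subharmonic. The replacement changes the sum by at most $\sqrt{\epsilon\beta}\,(\sum|s_i|^{q/2})^2$. Letting $\epsilon\to0$ proves the claim.

At $t=1$, there are $O(\Lambda^{3n})$ pairs with both Laplace eigenvalues at most $\Lambda^3$, and each contributes at least $-C\Lambda^p$. The remaining pairs contribute at least $-C\beta\Lambda^{3(n/2-q)}$ in total. Thus $\Psi(1)\ge-m$ with $m=C\Lambda^{p+3n}$. On the other hand, if $t\in[0,1]$ and $\gap_{g_t}(\Lambda)<e^{-L}$, then some term is at most $-L$, and so $\Psi(t)\le-L$.

We finish with the standard Cartan-type argument. Write $-\Psi$ as a nonnegative harmonic function plus the Green potential of a measure $\mu$, and fix a compact neighborhood $\Omega'\subset\Omega$ of $[0,1]$. By Harnack's inequality, the harmonic function and the potential of $\mu|_{\Omega\setminus\Omega'}$ are at most $Cm$ on $[0,1]$. Also $\mu(\Omega')\le Cm$, and the Green function is at most $\log(C/|t-t'|)$. Jensen's inequality therefore gives $\int_0^1\exp(-\Psi/(Cm))\,dt\le C$. Since $L/m\ge\Lambda^{p+1}/C$, the theorem follows from Chebyshev's inequality.
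\end{proof}

\section{Layered Metrics}

Here we construct the metrics to which Theorem~\ref{propagate} will be applied. In cohomogeneity one we need an assumption, which is in force throughout this section:
\begin{equation}\tag{H}
\text{if $d=1$, then $G/K$ has a $G$--simple metric, or $G$ is connected and $K$ is trivial.}
\end{equation}

Write $x=(t,y)\in\R\times\R^{d-1}$, and let $U$ be the restriction of $\hat u$ to $\R^d$. Given two functions $u$ and $v$, the symbol $\br{\cdot,\cdot}$ denotes an inner product in $Y$ computed for $u$, minus the same inner product computed for $v$. For example,
\[
\rho:=\overline{u^2}-\overline{v^2}=\br{U,U}.
\]
We will see that a lower bound for $\rho$ produces a first order splitting. For the smooth metric $g_*$, we can only bound a larger family of expressions.

\begin{lemma}\label{jets}
Let $L=\lceil\Lambda^2\rceil$. There is a moderate $\theta\le1$ with the following property. Let $I\subset[0,\Lambda+2]$ with $|I|\le\theta$, and let $E\subset E_{g_*}(I)$ be a reducible submodule. Then, for some unit vectors $u,v\in E$, one of the expressions
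\begin{equation}\label{list}
\begin{aligned}
&\br{A\partial_y^\alpha U,U},\quad\br{A\partial_y^\alpha\partial_tU,U}&&(A\in\cA,\ |\alpha|\le L)&&\text{if }d\ge2,\\
&\br{AU,U}&&(A\in\cJ)&&\text{if }d=1,
\end{aligned}
\end{equation}
with $\|A\|\le1$, has absolute value at least $\theta$ at some point of $Q$.
\end{lemma}
\begin{proof}
Let $d=1$. Then $\cJ$ contains orthogonal projections with $G$--irreducible images that sum to the identity. If $g_a$ is $G$--simple, take the eigenprojections of $W_a$. If $G$ is connected and $K$ is trivial, then $\cJ$ contains all $X^{2j}$, hence all $e^X+e^{-X}$, and hence every symmetric operator that commutes with $G$. By \eqref{spectral}, for any unit vector $u\in E$ there are $x\in Q$ and such a projection $\pi$ with $|\pi U(x)|^2\ge e^{-C\sqrt\Lambda}$. The $G$--equivariant map $v\mapsto\pi\hat v(x)$ goes from a reducible representation to an irreducible one. So it kills a unit vector $v$, and we take $A=\pi$.

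Let $d\ge2$. Choose orthogonal irreducible submodules $E_1,E_2\subset E$ and unit vectors $u\in E_1$, $v\in E_2$. Suppose that all the expressions \eqref{list} are less than $\theta$ in absolute value on $Q$. Fix $x_0\in Q$ and $\lambda\in I$, and define $F:P\to\cA^*$ by
\[
F(x)(A)=\br{A\hat u(x),\hat u(x_0)}.
\]
We give $\cA$ the Hilbert--Schmidt norm. Since $\cA$ is stable under right multiplication by $W_{a(x)}$, Eq.~\eqref{forms} shows that on compact sets
\[
|F|\le\Lambda^C,\qquad|\Delta F|\le C(\Lambda|F|+|dF|)+\Lambda^C\theta.
\]

Over $[-3,3]^d$, an eigenfunction satisfies $\Delta_xU=(W_*-\lambda)U$. By interior estimates, the derivatives of order $j$ of $F$ near $Q$ are at most $(C(j+\sqrt\Lambda))^{j+C}$. Hence, on a ball of fixed small radius about $x_0$, the function $F$ is within $e^{-L}$ of its Taylor polynomial of degree $L$. The equation expresses the Taylor coefficients through the Cauchy data in \eqref{list}, with moderate factors, up to errors that are moderate multiples of $|I|$. So, for a small enough moderate $\theta$, we have $|F|\le2e^{-L}$ on this ball.

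Since $\Gamma_0$ acts on $Y$ by orthogonal elements of $\cA$, the function $|F|$ is $\Gamma_0$--invariant. The same bound thus holds on a ball of $P$. We apply \eqref{small} to $\Lambda^{-C}F$, with $P_1=\Gamma Q$. For representatives $\gamma_i$ of $\Gamma/\Gamma_0$, we obtain
\begin{equation}\label{twopoint}
\big\|\br{Z\hat u(\cdot),\hat u(x_0)}\big\|_{L^2(Q)}\le e^{-cL}
\end{equation}
for $Z=A\gamma_i$, where $A\in\cA$ and $\|A\|\le1$.

The group $\Gamma$ normalizes $\cA$, so $\mathcal B=\sum_i\cA\gamma_i$ is the algebra generated by $\cA$ and $\Gamma$. It is a quotient of the twisted crossed product of $\cA$ by $\Gamma/\Gamma_0$, which is a finite dimensional real $C^*$--algebra. Therefore each $Z\in\mathcal B$ can be written as $\sum A_i\gamma_i$ with $\|A_i\|\le\|Z\|$. So \eqref{twopoint} holds, with a smaller $c$, on the whole unit ball of $\mathcal B$. By the double commutant theorem, $\mathcal B$ is the commutant of $\cG$ in $\operatorname{End}(Y)$.

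For a unit vector $\xi\in Y$, define $w_1\in E_1$ and $w_2\in E_2$ by
\[
w_1=\int_\cG\langle\sigma\hat u(x_0),\xi\rangle\,\sigma u\,d\sigma,\qquad
w_2=\int_\cG\langle\sigma\hat v(x_0),\xi\rangle\,\sigma v\,d\sigma.
\]
For each unit vector $\xi'\in Y$, the function $\langle\hat w_1-\hat w_2,\xi'\rangle$ is the one in \eqref{twopoint} for
\[
Z=\int_\cG\langle\,\cdot\,,\sigma^{-1}\xi'\rangle\,\sigma^{-1}\xi\,d\sigma\in\mathcal B.
\]
By \eqref{spectral} and orthogonality, $\|w_1\|\le\|w_1-w_2\|\le e^{-cL}$, again with a smaller $c$. Summing $\langle\hat w_1(x_0),\xi\rangle$ over an orthonormal basis of vectors $\xi$ gives $|\hat u(x_0)|^2$. Thus $|\hat u(x_0)|^2\le\Lambda^Ce^{-cL}$ for every $x_0\in Q$, which contradicts \eqref{spectral}.
\end{proof}

The next lemma perturbs $g_*$ so that $\rho$ alone controls all the expressions \eqref{list}.

\begin{lemma}\label{layers}
There are moderate numbers $\eta\le1$ and $\sM_1$, and a smooth invariant metric $g^\sharp$ with $|g^\sharp-g_*|\le1/4$ and $\|g^\sharp\|_{C^j}\le C_j\sM_1^j$ for all $j$, having the following property. Let $I\subset[0,\Lambda+1]$ with $|I|\le\eta$, and let $E\subset E_{g^\sharp}(I)$ be a reducible submodule. Then $\|\rho\|_{L^2(M)}\ge\eta$ for some unit vectors $u,v\in E$.
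\end{lemma}
\begin{proof}
We use two small moderate parameters $\eta\le\tau$. We will choose $\tau$ first and then $\eta$.

\emph{Step 1. The metric.}
Consider the metrics $\phi^2dt^2+g_a$ on the tube. Here $\phi=\phi_0+\phi_1y_1$, with $\phi_1=0$ if $d=1$. The tensor $a\in S^2(\R^{d-1}\oplus\fm)^K$ is positive and defines the metric $g_a$ on $\R^{d-1}\times G/K$. We let $\vartheta=(\phi_0,\phi_1,a)$ range over the ball $B_\tau$ of radius $\tau$ about $(1,0,\mathrm{id})$.

Put $J=(\det a)^{-1/2}$ and $W_{\phi a}=-\sum X_i\phi a^{ij}X_j$, where the $X_i$ now form a basis of $\R^{d-1}\oplus\fm$. If $\vartheta$ depends on $t$, the eigenvalue equation reads
\begin{equation}\label{system}
\partial_tU=\phi J^{-1}N,\qquad\partial_tN=J(W_{\phi a}-\lambda\phi)U,
\end{equation}
where the first equation defines $N$. This system is linear in the coefficient vector $\bc(\vartheta)=(\phi J^{-1},\phi Ja,\phi J)$. These vectors span a fixed finite dimensional space $\cV$.

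The map $\bc$ is analytic, and it is linear in $\phi$. So no nonzero linear functional on $\cV$ is constant on $\bc(B_\tau)$. By compactness and Taylor's formula, every unit functional oscillates by at least $c\tau^C$ there. Hence the convex hull of $\bc(B_\tau)$ contains a ball of radius $\tau^{C_1}$, with some center $\bc_0$.

Let $\nu_*=\lceil\log_2(1/\eta)\rceil$ and $\varsigma=\tau^{C_1}/\nu_*$. Let $e_1,e_2,\dots$ run cyclically through an orthonormal basis of $\cV$. Let $r_\nu(t)=\operatorname{sign}\sin(2^\nu\pi t)$ be the Rademacher functions. The function
\[
\bar\bc(t)=\bc_0+\varsigma\sum_{\nu=1}^{\nu_*}r_\nu(t)e_\nu
\]
takes values in that convex hull, and it is constant on the dyadic intervals of length $2^{-\nu_*}$. By Carath\'eodory's theorem, there is a periodic step function $\vartheta(t)\in B_\tau$, with boundedly many steps in each such interval, for which $\bc(\vartheta(t))$ and $\bar\bc(t)$ have the same averages over these intervals. We mollify $\vartheta$ at the scale $\epsilon_0\varsigma2^{-\nu_*}$, where $\epsilon_0$ is a small constant, and write $\bc(t)=\bc(\vartheta(t))$. For $\nu\le\nu_*$ and every dyadic interval $I_\nu$ of length $2^{1-\nu}$, we then have
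\begin{equation}\label{average}
\frac1{|I_\nu|}\int_{I_\nu}r_\nu(t)\,\bc(t)\,dt=\varsigma\big(e_\nu+O(\epsilon_0)\big).
\end{equation}

Let $g^\sharp$ be the resulting metric over $[-2,2]^d$, joined to $g_*$ by a fixed cutoff inside $[-3,3]^d$. Then $|g^\sharp-g_*|\le C\tau$, and the required $C^j$ bounds hold.

\emph{Step 2. Brackets.}
Fix $\lambda\in I$, and recall that $\lambda\ge c$. Consider bilinear differential expressions in $(U,N)$ that contain only $y$--derivatives. For $e\in\cV$, let $\cD_e$ be the derivation of such expressions given by the right-hand side of \eqref{system} with coefficient vector $e$. A \emph{$\cD$--word} is an expression $\cD_{e_{i_1}}\cdots\cD_{e_{i_j}}\rho$. We single out the derivations
\[
\mathsf S_\phi:(U,N)\mapsto(\phi N,0),\qquad\mathsf T_W:(U,N)\mapsto(0,WU).
\]

If $n\ge3$, the functions $J^{-1}$, $Ja$ and $J$ are homogeneous in $a$ of different degrees. Hence $\mathsf S_\phi$, $\mathsf T_{W_a}$ and $\mathsf T_1$ are all of the form $\cD_e$, with $e$ bounded when $\phi$ and $a$ are. If $n=2$, this remains true for $\mathsf T_1$ and for $\mathsf S_\phi+\mathsf T_{W_{\phi a}}$ with $a=\mathrm{id}$. Their commutator for $\phi=1$ is, up to sign, $(U,N)\mapsto(U,-N)$. Its commutator with $\mathsf S_\phi+\mathsf T_{W_{\phi a}}$ is $\pm2(\mathsf S_\phi-\mathsf T_{W_{\phi a}})$. So in all cases $\mathsf S_\phi$, $\mathsf T_{W_a}$ and $\mathsf T_1$ are bounded combinations of products of at most three of the $\cD_{e_i}$.

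For $d=1$ and symmetric $A$, we have
\[
\mathsf T_{W_a}\mathsf S_1\br{AU,U}=\br{(AW_a+W_aA)U,U}.
\]
For $d\ge2$, we start from $\mathsf S_1\rho=2\br{N,U}$ and use the identities
\begin{align*}
\mathsf T_W\br{A\partial_y^\alpha N,U}&=\br{A\partial_y^\alpha WU,U},\\
(\mathsf S_{y_1}-y_1\mathsf S_1)\br{A\partial_y^\alpha\partial_{y_1}U,U}&=(\alpha_1+1)\br{A\partial_y^\alpha N,U}.
\end{align*}
Taking $W=\partial_{y_1}\partial_{y_i}$, or $W=X\partial_{y_1}$ with $X\in\fm^K$, we can append a factor $\partial_{y_i}$ or $X$ to the operator in $\br{A\partial_y^\alpha N,U}$. To append $W_a$ with $a\in S^2(\fm)^K$, we first append $\partial_{y_1}$ and then use the two identities with $W=W_a$. Finally, $\mathsf T_1$ replaces $N$ by $U$.

Combining this with Lemma~\ref{words}, we find an integer $L'$ with $L\le L'\le\Lambda^C$ and the following property. On $Q$, each expression \eqref{list}, with $N$ in place of $\partial_tU$, is a linear combination of $\cD$--words of length at most $L'$. The sum of the absolute values of the coefficients has a moderate bound that is independent of $\tau$ and $\eta$.

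\emph{Step 3. A priori bounds.}
There is a moderate $\sM$, \emph{independent of $\tau$ and $\eta$}, such that for unit vectors $u\in E_{g^\sharp}([0,\Lambda+1])$ the functions $\partial_y^\alpha U$ and $\partial_y^\alpha N$, $|\alpha|\le4L'+2$, are bounded by $\sM$ and $\sM$--Lipschitz on a fixed neighborhood of $Q$.

It suffices to prove this for eigenfunctions. Differentiate the equation in $y$ and apply Caccioppoli's inequality on $O(L')$ nested cubes. Only $y$--derivatives of the coefficients occur, and they are bounded by $C\alpha!$. This gives moderate $L^2$ bounds for $\partial_y^\alpha U$ and $\partial_y^\alpha N$ with $|\alpha|\le5L'$. By \eqref{system}, their $t$--derivatives have such bounds too, with the loss of two $y$--derivatives. The Sobolev embedding gives the uniform bounds, and \eqref{system} then gives the Lipschitz bounds. The same argument applies to $g_*$.

Enlarge $\sM$ if necessary. For unit vectors $u,v\in E$, every $\cD$--word $\mathcal E$ of length at most $2L'$ is then bounded by $\sM$ on $Q$. Since $|I|\le\eta$, it also satisfies
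\begin{equation}\label{evolve}
|\partial_t\mathcal E-\cD_{\bc(t)}\mathcal E|\le\sM\eta.
\end{equation}

\emph{Step 4. Convexity.}
Let $m_j$ be $\sM\eta$ plus the supremum over $Q$ of the absolute values of all $\cD$--words of length at most $j$. Let $\mathcal E$ be such a word, where $j\le2L'-2$, and let $(t_0,y)\in Q$. Multiply \eqref{evolve} by $r_\nu$ and average over a dyadic interval $I_\nu\subset[0,1]$ containing $t_0$. The average of $r_\nu\partial_t\mathcal E$ is at most $4m_j/|I_\nu|$ in absolute value. By \eqref{evolve}, each $\cD_{e_i}\mathcal E$ varies by at most $C|I_\nu|m_{j+2}$ on $I_\nu$. So, by \eqref{average},
\[
\varsigma\,\big|\cD_{e_\nu+O(\epsilon_0)}\mathcal E(t_0,y)\big|\le C\big(2^\nu m_j+2^{-\nu}m_{j+2}\big).
\]

Since $\eta/2\le m_j/m_{j+2}\le1$, we can choose $\dim\cV$ consecutive indices $\nu\le\nu_*$ with $2^{-\nu}$ comparable to $(m_j/m_{j+2})^{1/2}$. For small $\epsilon_0$, the corresponding vectors $e_\nu+O(\epsilon_0)$ form a basis of $\cV$ with bounded dual basis. Therefore
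\[
m_{j+1}\le(C/\varsigma)\sqrt{m_jm_{j+2}}.
\]
This says that $\log m_j+j^2\log(C/\varsigma)$ is convex in $j$, whence $m_{L'}\le(C/\varsigma)^{L'^2}\sqrt{m_0m_{2L'}}$. If $\|\rho\|_{L^2}<\eta$, the Lipschitz bound for $\rho$ gives $m_0\le C\sM\eta^{1/(d+1)}$. In that case,
\begin{equation}\label{final}
m_{L'}\le C\big(C\nu_*\tau^{-C_1}\big)^{L'^2}\,\sM\,\eta^{1/(2d+2)}.
\end{equation}

\emph{Step 5. Conclusion.}
Let $\Pi$ be the spectral projection of $g_*$ for the $\sqrt\tau$--neighborhood of $I$. Take $\tau$ so small that $3\sqrt\tau\le\theta$ and, by Lemma~\ref{stable}, $\Pi$ is injective on $E$. Apply Lemma~\ref{jets} to $\Pi E$ to obtain $u_*$ and $v_*$, and let $u,v\in E$ be their normalized preimages.

By Lemma~\ref{stable}, $U-U_*$ and $N-\partial_tU_*$ are $O(\Lambda^3\sqrt\tau)$ in $L^2$, and the same holds for $v$. Interpolating with Step~3, their $y$--derivatives of order at most $L$ are bounded on $Q$ by $\tau^{1/(CL)}$ times a moderate number independent of $\tau$ and $\eta$. So we can fix a moderate $\tau$ such that one of the expressions \eqref{list} for $u$ and $v$, with $N$ in place of $\partial_tU$, has absolute value at least $\theta/2$ somewhere on $Q$.

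By Step~2, $m_{L'}$ then has a moderate lower bound that does not depend on $\eta$. Take $\eta=\exp(-\Lambda^{C_2})$, so that $\nu_*\le2\Lambda^{C_2}$. If $C_2$ is large enough, this lower bound is incompatible with \eqref{final}. Hence $\|\rho\|_{L^2}\ge\eta$.
\end{proof}

\begin{theorem}\label{model}
For every large $\Lambda$ there are a smooth metric $g\in\cM(2)$ and a moderate number $\sM_2$ such that $\gap_g(\Lambda)\ge1/\sM_2$ and $\|g\|_{C^j}\le C_j\sM_2^j$ for all $j$.
\end{theorem}
\begin{proof}
Put $\beta=\eta^2\Lambda^{-n}$. Let $I'\subset[0,\Lambda+1]$ with $|I'|\le3\beta$, and let $E\subset E_{g^\sharp}(I')$ be a reducible submodule. Take $\lambda\in I'$, and let $u,v\in E$ be given by Lemma~\ref{layers}. For a conformal variation we have
\[
\cR'_{g^\sharp}(u;\rho g^\sharp)=\int_M\rho\Big(\frac{n-2}2|du|^2-\frac n2\cR_{g^\sharp}(u)u^2\Big)dv_{g^\sharp}.
\]
We use $|du|^2=\frac12\Delta u^2-u\Delta u$, the invariance of $\rho$, and $\|\rho\|_\infty\le C\Lambda^{n/2}$. This gives
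\[
\cR'_{g^\sharp}(v;\rho g^\sharp)-\cR'_{g^\sharp}(u;\rho g^\sharp)
=\frac{n-2}4\|d\rho\|_2^2+\lambda\|\rho\|_2^2+O(\beta\Lambda^{n/2})\ge c\eta^2.
\]

Let $\varphi_j$ be an orthonormal eigenbasis of $E_{g^\sharp}([0,\Lambda+1])$. Let $h_1,\dots,h_r$, where $r\le C\Lambda^n$, be the tensors $\overline{\varphi_j\varphi_{j'}}\,g^\sharp$ divided by $C\Lambda^{n/2}$, so that $|h_i|\le1$. Then $\rho g^\sharp$ is a combination of the $h_i$ with coefficients $O(\Lambda^{n/2})$. So there is a moderate $\kappa$, independent of $E$, such that
\begin{equation}\label{split}
|\cR'_{g^\sharp}(u;h_i)-\cR'_{g^\sharp}(v;h_i)|\ge2\kappa\quad\text{for some }i.
\end{equation}

Now let $g=g^\sharp+\sum\xi_ih_i$, with $\xi$ uniformly distributed in $[-\epsilon,\epsilon]^r$. Suppose that $\gap_g(\Lambda)<\delta$, where $\delta\le\epsilon$. Then $E_g(I)$ is reducible for some $I\subset[0,\Lambda]$ with $|I|<\delta$. Project it by the spectral projection of $g^\sharp$ for the $\beta$--neighborhood of $I$, and apply \eqref{split} to the image. By Lemma~\ref{stable}, passing to the preimages of $u$ and $v$ and to the metric $g$ changes the left-hand side of \eqref{split} by at most $C\Lambda^3r\epsilon/\beta$. We fix a moderate $\epsilon$ so small that the projection is injective, this error is at most $\kappa$, and $r\epsilon\le1/8$.

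Apply Lemma~\ref{kink} in each variable $\xi_i$, and then Fubini's theorem. The probability that $\gap_g(\Lambda)<\delta$ is at most $Cr\Lambda^{n+1}\delta/(\epsilon\kappa^2)$, which is less than one for a moderate $\delta$. The $C^j$ bounds follow from those for $g^\sharp$ and from elliptic regularity on balls of radius $1/(\sM_1+\Lambda)$.
\end{proof}

\section{Riemannian $G$--Manifolds}

For $2\le k\le\infty$, let $\cM^k_G$ be the open cone of metrics in the space of invariant symmetric $C^k$ tensors. We understand \emph{almost every} in the sense of prevalence~\cite{HSY}. That is, a Borel property holds for almost every $g\in\cM^k_G$ if there is a random invariant tensor $h$, with compactly supported law, such that for \emph{every} invariant $C^k$ tensor $g_0$, almost surely $g_0+h$ either has the property or is not a metric. Such a property holds on a dense set. We can now state the main theorem.

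\begin{theorem}\label{main}
Let a compact Lie group $G$ act on a closed connected manifold $M$ of dimension at least two. Suppose that $d=\dim M/G\ge2$, or that $d=1$ and \textup{(H)} holds. Then there is $b>0$, depending only on the action, with the following property. For every $2\le k\le\infty$ and almost every $g\in\cM^k_G$, there is $c_g>0$ such that
\begin{equation}\label{bound}
\gap_g(\Lambda)\ge c_g\exp(-\Lambda^b)\qquad\text{for all }\Lambda\ge1.
\end{equation}
In particular, all eigenspaces of $g$ are $\cG$--irreducible, and its eigenvalues satisfy \eqref{intro}.
\end{theorem}
\begin{proof}
Let $\Lambda_\ell=2^\ell$, for $\ell$ large. By Theorem~\ref{model}, there are an integer $p$ and smooth metrics $g_\ell\in\cM(2)$ with
\[
\gap_{g_\ell}(\Lambda_\ell^3)\ge\exp(-\Lambda_\ell^p),\qquad\|g_\ell\|_{C^j}\le C_j\exp(j\Lambda_\ell^p).
\]
Put $t_\ell=\exp(-\Lambda_\ell^{p+1/2})$ and $h=\sum_\ell t_\ell\xi_\ell g_\ell$, where the $\xi_\ell$ are independent and uniform in $[0,1]$. The series converges in $C^\infty$, uniformly in $\xi$. So the law of $h$ has compact support for every $k$.

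Fix $g_0$ and $R$, and consider the event that $g=g_0+h$ lies in $\cM(R)$. On this event, for large $\ell$, the tensor $g'=g-t_\ell\xi_\ell g_\ell$ lies in $\cM(2R)$. It does not depend on $\xi_\ell$. With $t=t_\ell\xi_\ell$ and $s=t/(1+t)$, we have
\[
g=(1+t)\big((1-s)g'+sg_\ell\big).
\]
The factor $1+t$ lies in $[1,2]$, and $s$ has density at most $4/t_\ell$. We condition on the other variables and apply Theorem~\ref{propagate}. The probability that
\[
g\in\cM(R)\quad\text{and}\quad\gap_g(\Lambda_\ell/2)<\tfrac12\exp(-\Lambda_\ell^{2p+3n+1})
\]
is at most $C\exp(\Lambda_\ell^{p+1/2}-\Lambda_\ell^{p+1}/C)$, which is summable in $\ell$. The Borel--Cantelli lemma and the monotonicity of $\gap_g$ give \eqref{bound} with $b=2p+3n+2$. Finally, every invariant metric lies in $\cM(R)$ for some integer $R$.
\end{proof}

\begin{corollary}\label{cor1}
In the setting of Theorem~\ref{main}, suppose that one invariant metric on $M$ is $G$--simple. Then almost every $g\in\cM^k_G$ is $G$--simple and satisfies \eqref{bound}, and the $G$--simple metrics are residual in $\cM^k_G$.
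\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{main} and Lemma~\ref{same}. The sets $\{g:\gap_g(\Lambda)>0\}$ are then open and dense, and their intersection over integers $\Lambda$ is the set of $G$--simple metrics.
\end{proof}

\begin{corollary}\label{cor2}
Let $M$ be closed and connected, with $\dim M\ge2$. The conclusions of Corollary~\ref{cor1} hold in each of the following cases.
\begin{enumerate}
\item The action is not transitive, and its principal orbit has a $G$--simple metric. This includes the products $B\times G/K$ of~\cite{MG}.
\item $M$ is a principal $G$--bundle over a base of dimension at least two, or $G$ is connected and the base is a circle.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases (H) holds and Lemma~\ref{same} applies.
\end{proof}

The next theorem shows that the exponential in \eqref{bound} cannot be removed. The mechanism is the classical doubling of the levels of an asymmetric top~\cite{W}, and the proof is an Agmon-type estimate obtained by hole filling. For $G=SU(2)$, the example belongs to the class of~\cite{MG}, by Schueth's theorem~\cite{S}.

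\begin{theorem}\label{tunnel}
Let $G$ be connected and non-Abelian, and let $M=B\times G$ with $B$ closed and connected. There is a nonempty $C^0$--open set of invariant metrics on which
\[
\gap_g(\Lambda)\le C\exp(-c\sqrt\Lambda)\qquad\text{for all }\Lambda\ge1.
\]
\end{theorem}
\begin{proof}
Let $\omega$ be the highest root of a simple ideal of $\mathfrak g$. Rescale the inner product so that $|\omega|=1$, and let $H$ be the unit vector dual to $\omega$. Let $V_j$ be the complex irreducible representation of highest weight $j\omega$. It is of real type, being the Cartan component in the $j$-th symmetric power of the adjoint representation of that ideal.

On $V_j$, the Casimir eigenvalue is $j^2+O(j)$. The Hermitian operator $\mathsf m=-iH$ has extreme eigenvalues $\pm j$, and complex conjugation takes $\mathsf m$ to $-\mathsf m$. Each $X\in\mathfrak g$ has norm at most $j|X|$ and changes the eigenvalue of $\mathsf m$ by at most one.

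Choose $a$ with $W_a=W_*+\frac12H^2$, which equals $W_*-\frac12\mathsf m^2$ on $V_j$. Let $g$ be any invariant metric sufficiently $C^0$--close to $g_B+g_a$. On the $V_j$--isotypic component, the Laplacian reduces to a Hermitian form $\fa$ on maps $U:B\to V_j$. Each of its eigenvalues, counted with multiplicity, accounts for one irreducible summand of an eigenspace. The form $\fa$ couples only those eigenspaces of $\mathsf m$ whose eigenvalues differ by at most two. It is comparable to
\[
e(U)=\int_B\big(|dU|^2+j^2|U|^2\big),
\]
which is additive over these eigenspaces, as is the squared $L^2$ norm. For large $j$, the lowest eigenvalue $\lambda$ of $\fa$ is at most $0.6j^2$. On the other hand, $\fa(U,U)\ge0.8j^2\|U\|^2$ for maps with values in $\{|\mathsf m|\le j/2\}$.

Let $U$ be a real unit eigenvector for $\lambda$. Let $U_k$ be its part in $\{|\mathsf m|\le k\}$, and put $e_k=e(U_k)$. For $2\le k\le j/2$, testing the equation against $U_k$ gives
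\[
ce_k\le(\fa-\lambda)(U_k,U_k)=-\fa(U-U_k,U_k)\le C(e_{k+2}-e_{k-2}).
\]
Thus $e_{k-2}\le(1-c)e_{k+2}$, and iteration gives $e_2\le Ce^{-cj}$.

Let $U_\pm$ be the parts of $U$ in $\{\pm\mathsf m>0\}$. They are orthogonal. They have equal norms because $U$ is real, so $\|U_\pm\|^2\ge1/3$ for large $j$. Testing the equation against $U_\pm$ shows that all entries of $\fa-\lambda$ on their span are $O(e_2)$. By the min--max principle, the second eigenvalue of $\fa$ is at most $\lambda+Ce^{-cj}$. Hence $\gap_g(j^2)\le Ce^{-cj}$ for all large $j$, and the theorem follows by monotonicity.
\end{proof}

For almost every metric in this open set, with $\dim B\ge1$, Theorems~\ref{main} and \ref{tunnel} show that $\log\log(1/\gap_g(\Lambda))$ is comparable to $\log\Lambda$ for large $\Lambda$. In particular, Theorem~\ref{main} is false in general for $b<1/2$. Our proof gives a much larger exponent, and we leave open whether every $b>1/2$ is admissible. We also leave open whether Corollary~\ref{cor1} holds in cohomogeneity one without (H).

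\begin{thebibliography}{99}
\bibitem{BM} G.C. Brito and M.A.M. Marrocos, \emph{On the generic simplicity of the spectrum for connection Laplacian and $G$-simplicity on principal bundles}, arXiv:2602.12884.
\bibitem{CJLS} D. Cianci, C. Judge, S. Lin and C. Sutton, \emph{Spectral multiplicity and nodal sets for generic torus-invariant metrics}, arXiv:2207.14405.
\bibitem{DE} A. Dietlein and A. Elgart, \emph{Level spacing and Poisson statistics for continuum random Schr\"odinger operators}, arXiv:1712.03925.
\bibitem{HSY} B.R. Hunt, T. Sauer and J.A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.
\bibitem{JL} D. Jerison and G. Lebeau, \emph{Nodal sets of sums of eigenfunctions}, in Harmonic Analysis and Partial Differential Equations, Univ. Chicago Press, 1999, 223--239.
\bibitem{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995), 335--356.
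\bibitem{MG} M.A.M. Marrocos and J.N.V. Gomes, \emph{Generic spectrum of warped products and G-manifolds}, arXiv:1804.02726.
\bibitem{MS} E. Morozov and E. Shelukhin, \emph{Generic equivariant simplicity of the spectrum of Laplace-type operators with finite symmetry}, arXiv:2611.15832.
\bibitem{OM} D.S. de Oliveira and M.A.M. Marrocos, \emph{Hidden symmetries and the generic spectral setting of generalized Laplacians on homogeneous spaces}, arXiv:2502.07073.
\bibitem{Pa} R.S. Palais, \emph{The classification of $G$-spaces}, Mem. Amer. Math. Soc. 36 (1960).
\bibitem{PR} D. Petrecca and M. R\"oser, \emph{Irreducibility of the Laplacian eigenspaces of some homogeneous spaces}, arXiv:1707.01403.
\bibitem{S} D. Schueth, \emph{Generic irreducibility of Laplace eigenspaces on certain compact Lie groups}, arXiv:1602.04602.
\bibitem{U} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976), 1059--1078.
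\bibitem{W} S.C. Wang, \emph{On the asymmetrical top in quantum mechanics}, Phys. Rev. 34 (1929), 243--252.
\bibitem{Z} S. Zelditch, \emph{On the generic spectrum of a Riemannian cover}, Ann. Inst. Fourier 40 (1990), 407--442.
\end{thebibliography}

\end{document}
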